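# Rényi projections on power-convex sets: the exact range of orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Sason proved that the Rényi divergence of order $\alpha>0$ attains its infimum on every variation-closed $\alpha$-convex set. We show that the order $\gamma$ of the convexity need not equal the order of the divergence. For every reference measure we determine all real pairs $(\alpha,\gamma)$ for which the existence theorem holds, covering both forward and reverse projections. We also prove a two-order Pythagorean inequality with the best constant, and for $\gamma=\alpha$ we replace closedness by a necessary and sufficient condition. Finally, we show that the finite-alphabet theorems of Csiszár and of Kumar and Sason on iterated projections fail on countable alphabets.

## 1. Setting and previous results

All measures live on a measurable space $(X,\mathcal F)$. Lower-case letters denote densities with respect to a measure $\mu$ dominating the countably many measures in the argument at hand. "Closed" and "convergent" refer to total variation.

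For real $\gamma$, put $\varphi_\gamma(t)=(t^\gamma-1)/\gamma$, with $\varphi_0=\log$. The power mean
$$M_\gamma^\lambda(s,t)=\varphi_\gamma^{-1}\big((1-\lambda)\varphi_\gamma(s)+\lambda\varphi_\gamma(t)\big),\qquad M_\gamma=M_\gamma^{1/2},$$
extends continuously to $s,t\ge0$. It is homogeneous in $(s,t)$ and nondecreasing in $\gamma$.

A set $\mathcal P$ of probability measures is **$\gamma$-convex** if, for $P_0,P_1\in\mathcal P$ and $0<\lambda<1$, it contains the normalization of $M^\lambda_\gamma(p_0,p_1)$ whenever that function is nonzero. The cases $\gamma=1,\frac12,0$ are convexity, Fisher–Rao geodesic convexity and log-convexity.

Let $D_\alpha(P\|Q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}d\mu$, with $D_1$ the relative entropy. Put
$$R_\alpha(P\|Q)=\frac{D_\alpha(P\|Q)}{\alpha}\quad(\alpha>0),\qquad R_\alpha(P\|Q)=\frac{D_{1-\alpha}(Q\|P)}{1-\alpha}\quad(\alpha<1).$$
The two definitions agree on $(0,1)$. Write $\rho=\inf_{P\in\mathcal P}R_\alpha(P\|Q)$. If $\rho<\infty$, a minimizer is called an **$R_\alpha$-projection** of $Q$ on $\mathcal P$. It is a forward $D_\alpha$-projection if $\alpha>0$, and a reverse $D_{1-\alpha}$-projection if $\alpha<1$.

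Existence on closed $\gamma$-convex sets was known in these cases:

- $\gamma=\alpha=1$: Csiszár [3]. Topsøe [4] constructed generalized projections on sets that need not be closed.
- $\gamma=\alpha=0$: Csiszár and Matúš [5], who also treat generalized projections and information closures for the orders $0$ and $1$.
- $\gamma=\alpha>0$: Kumar and Sason [1, Theorem 1]. Van Erven and Harremoës [2, Theorem 14] had proved the Pythagorean inequality here, assuming that the projection exists.
- $\gamma=1<\alpha$: a classical consequence of the uniform convexity of $L^\alpha$.

The related works [6, 7, 8] also match the convexity to the divergence. It is known that reverse projections on convex sets can lose mass; see [9].

Cyclic projections onto $\alpha$-linear families converge on finite alphabets, by [3, Theorem 3.2] for $\alpha=1$ and [1, Theorem 3] for $\alpha>1$. The convergence results [10, 11, 12] for infinite alphabets require extra hypotheses.

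## 2. New results

Define
$$\Gamma_\alpha=[1,\alpha]\quad(\alpha\ge1),\qquad \Gamma_\alpha=[\alpha,1)\quad(\alpha<1).$$
Say that *existence holds for $(\alpha,\gamma,Q)$* if $Q$ has an $R_\alpha$-projection on every closed $\gamma$-convex set with $\rho<\infty$.

**Theorem 1 (exact range).** Let $\alpha,\gamma\in\mathbb R$ and let $Q$ be a probability measure.

1. If $Q$ is not purely atomic, existence holds if and only if $\gamma\in\Gamma_\alpha$.
2. If $Q$ is purely atomic and $\mathcal F$ is infinite, existence holds if and only if $\alpha\ge1$ or $\gamma<1$.
3. If $\mathcal F$ is finite, existence always holds.

So the half-line $\gamma=\alpha>0$ of [1] extends to a two-dimensional region, and no further. For example, for nonatomic $Q$, existence holds on Fisher–Rao convex sets exactly when $\alpha\le\frac12$. It holds for reverse $D_\beta$-projections on log-convex sets exactly when $\beta\ge1$.

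**Theorem 2 (two-order Pythagorean inequality).** Let $\gamma\in\Gamma_\alpha$. Put $\kappa=(\gamma-1)/(\alpha-1)$, with $\kappa=1$ if $\alpha=1$. Let $\mathcal P$ be $\gamma$-convex, not necessarily closed, with $\rho<\infty$. Then all minimizing sequences converge to one probability measure $P^*$. It satisfies $R_\alpha(P^*\|Q)\le\rho$ and, with $0\cdot\infty=0$,
$$R_\alpha(P\|Q)\ \ge\ \rho+\kappa\,R_\gamma(P\|P^*)\qquad(P\in\mathcal P).\tag{1}$$
A projection exists if and only if $P^*\in\mathcal P$, and it then equals $P^*$. For each such pair $(\alpha,\gamma)$, the constant $\kappa$ is best possible.

Call $\mathcal P$ **$R_\gamma$-closed** if $P_n\in\mathcal P$ and $R_\gamma(P_n\|P)\to0$ imply $P\in\mathcal P$.

**Corollary 3 (exact closure condition).** In Theorem 2, if $\kappa>0$ and $\mathcal P$ is $R_\gamma$-closed, the projection exists. For every real $\alpha$, an $\alpha$-convex set admits an $R_\alpha$-projection of every $Q$ with $\rho<\infty$ if and only if it is $R_\alpha$-closed.

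Closed sets are $R_\alpha$-closed by [2, Theorems 3 and 31]. The converse fails for $\alpha\geq 1$, as the strictly positive distributions on two letters show.

**Theorem 4 (iterated projections can diverge).** Let $\alpha\ge1$ and $0<\varepsilon<1$. There are a countable alphabet, a strictly positive $Q$, and two closed $\alpha$-linear families
$$\mathcal L_\nu=\Big\{P:\sum_xP(x)^\alpha g(x)=0\text{ for all }g\in\mathcal G_\nu\Big\},\qquad \nu=0,1,$$
with every $g$ finitely supported, such that the following holds. The $D_\alpha$-projection of $Q$ on $\mathcal L_0\cap\mathcal L_1$ exists. Put $P_0=Q$, and let $P_n$ be the $D_\alpha$-projection of $P_{n-1}$ on $\mathcal L_{n\bmod2}$. Then $(P_n)$ has no convergent subsequence, and
$$\sum_x|P_n(x)-P(x)|\ge2-\varepsilon\qquad\text{for all }n\text{ and all }P\in\mathcal L_0\cap\mathcal L_1.$$

I know of no earlier counterexample, even for $\alpha=1$. Theorem 4 makes no claim about the special case of marginal constraints.

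## 3. Preliminaries

We use the facts that $R_\alpha(\cdot\|Q)$ is lower semicontinuous [2, Theorem 15] and that $D_1\le D_\alpha$ for $\alpha\ge1$ [2, Theorem 3].

For $A,B>0$, direct computation gives
$$M_\gamma^\lambda(As,Bt)=C\,M_\gamma^{\lambda'}(s,t),\qquad C=M_\gamma^\lambda(A,B),\quad \lambda'=\lambda(B/C)^\gamma.\tag{2}$$
Hence the cone over a $\gamma$-convex set is stable under the means $M_\gamma^\lambda$. Conversely, a family stable under all these means normalizes to a $\gamma$-convex set.

For $\alpha\ne1$ and integrable $g\ge0$, put
$$N(g)=\varphi_\alpha^{-1}\Big(\int\varphi_\alpha(g/q)\,dQ\Big).$$
This is the $L^\alpha(Q)$ mean of $g/q$, so it is homogeneous and monotone. We have $N(p)=e^{(\alpha-1)R_\alpha(P\|Q)}$, provided $P\ll Q$ when $\alpha>1$.

**Lemma 5 (Minkowski's inequality).** Let $A=N(g_0)$ and $B=N(g_1)$ lie in $(0,\infty)$. If $\gamma\le\alpha$, then $N(M_\gamma^\lambda(g_0,g_1))\le M_\gamma^\lambda(A,B)$. If $\gamma\ge\alpha$, the reverse inequality holds.

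*Proof.* By (2), $M^\lambda_\gamma(g_0,g_1)=C M_\gamma^{\lambda'}(g_0/A,g_1/B)$. Compare the last mean with $M_\alpha^{\lambda'}(g_0/A,g_1/B)$, on which $N$ equals $1$. ∎

**Lemma 6.** Let $\gamma\ne1$ and $g_n\ge0$. If $\int g_n\,d\mu\to z<\infty$ and $\int M_\gamma(g_n,g_m)\,d\mu\to z$ as $n,m\to\infty$, then $(g_n)$ converges in $L^1(\mu)$.

*Proof.* The continuous function $M_\gamma-M_1$ has constant sign and vanishes only on the diagonal. By homogeneity and compactness, for each $\delta>0$ there is $C_\delta$ with
$$|s-t|\le\delta(s+t)+C_\delta|M_\gamma(s,t)-M_1(s,t)|.$$
Integrating gives $\limsup_{n,m}\|g_n-g_m\|_1\le2\delta z$. ∎

Finally, let $f(t)=\int_1^t\varphi_{\alpha-1}(s)\,ds\geq 0$. If $P\ll Q$ and $R=R_\alpha(P\|Q)<\infty$, differentiation in $c$ gives
$$\min_{c>0}\int f\Big(c\frac{dP}{dQ}\Big)dQ=\frac{1-e^{-\alpha R}}{\alpha},\qquad\text{attained only at }c=e^{-\alpha R}.\tag{3}$$
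The right side means $R$ when $\alpha=0$. In all cases it is strictly increasing in $R$.

## 4. Proofs of Theorem 2 and Corollary 3

**The classical case $\gamma=1$.** For $\alpha=1$, [4, Theorem 8] provides a probability measure $P^*$ with $D_1(P\|Q)\ge\rho+D_1(P\|P^*)$ on $\mathcal P$. Minimizing sequences converge to $P^*$ by Pinsker's inequality. For $\alpha>1$, all minimizing sequences in a convex subset of the uniformly convex space $L^\alpha(Q)$ converge to one limit, and (1) is trivial because $\kappa=0$.

**Convergence for $\gamma\ne1$.** Put $v=e^{(\alpha-1)\rho}$. Take $P_0,P_1\in\mathcal P$ of finite divergence, and let $s=M_\gamma^\lambda(p_0,p_1)$ and $Z=\int s\,d\mu$. Then $Z>0$: this is clear if $\gamma>0$, and follows from Lemma 5 if $\alpha\le\gamma\le0$. Since $s/Z\in\mathcal P$, Lemma 5 gives
$$v\le vZ\le N(s)\le M_\gamma^\lambda(N(p_0),N(p_1))\qquad\text{if }1<\gamma\le\alpha.$$
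All three inequalities are reversed if $\alpha\le\gamma<1$. In both cases,
$$\int M_\gamma^\lambda(p_0,p_1)\,d\mu\quad\text{lies between }1\text{ and }M^\lambda_\gamma\big(N(p_0)/v,\,N(p_1)/v\big).\tag{4}$$
A minimizing sequence has $N(p_n)\to v$, so it converges by (4) and Lemma 6. Interlacing two such sequences shows that the limit $P^*$ does not depend on the sequence.

For every $\gamma\in\Gamma_\alpha$, lower semicontinuity now gives $R_\alpha(P^*\|Q)\le\rho$. Any projection equals $P^*$, since it forms a constant minimizing sequence.

**Inequality (1) for $\gamma\neq1$.** Fix $P\in\mathcal P$ of finite divergence. Put $r=N(p)/v$ and $\sigma=\operatorname{sign}(\gamma-1)=\operatorname{sign}(\alpha-1)$.

Apply (4) to $(p_n,p)$ along an almost everywhere convergent minimizing sequence. We may pass to the limit because $M^\lambda_\gamma(p_n,p)\le p_n+p$ and $p_n\to p^*$ in $L^1$. This gives
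$$\int\sigma\,\frac{M_\gamma^\lambda(p^*,p)-M_1^\lambda(p^*,p)}{\lambda}\,d\mu\le\sigma\,\frac{M^\lambda_\gamma(1,r)-1}\lambda .$$
The integrand is nonnegative. As $\lambda\downarrow0$, the right side tends to $\sigma\varphi_\gamma(r)$. Where $p^*>0$, the integrand tends to $\sigma\big(p^*\varphi_\gamma(p/p^*)-p+p^*\big)$. Where $p^*=0<p$, it tends to $+\infty$ if $\gamma>1$ and to $p$ if $\gamma<1$.

Fatou's lemma shows that $P\ll P^*$ when $\gamma>1$, and that in both cases
$$\sigma\int\varphi_\gamma(p/p^*)\,dP^*\le\sigma\varphi_\gamma(r).$$
The integral equals $\varphi_\gamma\big(e^{(\gamma-1)R_\gamma(P\|P^*)}\big)$. Therefore
$$|\gamma-1|\,R_\gamma(P\|P^*)\le\sigma\log r=|\alpha-1|\,\big(R_\alpha(P\|Q)-\rho\big),$$
which is (1).

**Optimality of $\kappa$.** For $\alpha=1$, equality holds when $Q\in\mathcal P$. For $\alpha\ne1$, take three letters, a positive $Q=(q_1,q_2,q_2)$, and the $\gamma$-convex set
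$$\mathcal P=\{P>0:\ p_1=M_\gamma(p_2,p_3)\}.$$
By uniqueness, $P^*$ is symmetric in letters $2$ and $3$. It also satisfies the defining equation, so it is uniform and belongs to $\mathcal P$.

Fix a nonuniform $P\in\mathcal P$. Then $(\gamma-1)R_\gamma(P\|P^*)=\log(3p_1)$. Let $q_1\to0$ if $\alpha>1$, and $q_1\to1$ if $\alpha<1$. Then $N(p)/N(p^*)\to3p_1$, so $R_\alpha(P\|Q)-\rho\to\kappa R_\gamma(P\|P^*)$. Since $0<R_\gamma(P\|P^*)<\infty$, no larger constant works. ∎

**Proof of Corollary 3.** If $\kappa>0$, then (1) gives $R_\gamma(P_n\|P^*)\to0$ along a minimizing sequence. So $R_\gamma$-closedness implies $P^*\in\mathcal P$. For necessity, suppose $P_n\in\mathcal P$ and $R_\alpha(P_n\|P)\to0$. For $Q=P$ we have $\rho=0$, which is attained only if $P\in\mathcal P$. ∎

## 5. Proof of Theorem 1

Part 3 follows from compactness and lower semicontinuity. Sufficiency in part 1 follows from Theorem 2. Section 5.1 proves sufficiency in part 2, and Sections 5.2 and 5.3 together prove necessity in both parts.

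### 5.1. Existence for purely atomic $Q$

Let $(P_n)$ be a minimizing sequence of finite divergence. On each atom $A$ of $Q$, the ratio $p_n/q$ is a constant at most $1/Q(A)$. Passing to a subsequence, assume $p_n/q\to h$ $Q$-almost everywhere.

If $\alpha\ge1$, then $D_1(P_n\|Q)$ is bounded, so the densities $dP_n/dQ$ are uniformly integrable. Hence $P_n$ converges, and its limit is a projection.

Now let $\alpha<1$ and $\gamma<1$. Since $\varphi_\alpha(t)=o(t)$ at infinity, the positive parts of $\varphi_\alpha(p_n/q)$ are uniformly $Q$-integrable. Fatou's lemma gives $N(hq)\ge v=e^{(\alpha-1)\rho}>0$.

We adapt the device of taking convex combinations of tails [14]. Let $\mathcal C_n$ be the smallest family that contains $p_n,p_{n+1},\dots$ and is stable under $M_\gamma$. By (2), it lies in the cone over $\mathcal P$. The numbers $z_n=\inf_{g\in\mathcal C_n}\int g\,d\mu$ increase to some $z\le1$. Choose $g_n\in\mathcal C_n$ with $\int g_n\,d\mu\to z$. For $m\ge n$,
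$$z_n\le\int M_\gamma(g_n,g_m)\,d\mu\le\tfrac12\int(g_n+g_m)\,d\mu.$$
By Lemma 6, $g_n\to g$ in $L^1$ for some $g$.

Each $g_n$ lies between $\inf_{k\ge n}p_k$ and $\sup_{k\ge n}p_k$, so $g/q=h$ $Q$-almost everywhere. Thus $z>0$, $g/z\in\mathcal P$, and $N(g/z)\ge v/z\ge v$. So $g/z$ is a projection.

### 5.2. Failure when $\alpha<1\le\gamma$ and $\mathcal F$ is infinite

Put $r_n=2^{-n-1}$ for $n\ge0$ and $c_n=1+1/n$ for $n\ge1$. An infinite $\sigma$-algebra contains infinitely many disjoint nonempty sets. We can therefore choose disjoint nonempty $E_1,E_2,\dots$ whose masses $q_n=Q(E_n)$ satisfy
$$(q_n/r_n)^{1-\alpha}<\frac1{4(n+1)}.$$
Let $E_0$ be the complement of their union, and $q_0=Q(E_0)>0$.

Let $\nu_n$ be $Q(\cdot\,|E_n)$, or a point mass in $E_n$ if $q_n=0$. Identify a sequence $p$ with the measure $\sum p_n\nu_n$. This preserves distances and power means.

Let $\mathcal P$ consist of the probability vectors $p$ such that, with $t=2p_0$,
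$$p_n\ge tr_n\quad(n\ge1),\qquad\sum_{n\ge1}\frac{p_n^\gamma-(tr_n)^\gamma}{(r_n+c_n)^\gamma-r_n^\gamma}=t^\gamma.$$
These conditions are linear and homogeneous in $(p_n^\gamma)$, so $\mathcal P$ is $\gamma$-convex. It is closed because $\gamma\ge1$ and the denominators are at least $1$. It contains $(r+c_ne_n)/(1+c_n)$, where $e_n$ is the $n$th unit vector. Hence $\sup_{\mathcal P}N\ge N(r)/2$. Also $\frac12\le N(r)\le1$, since $r_n\geq q_n/2$ for all $n$.

It remains to show that $N(p)<N(r)/2$ for every $p\in\mathcal P$. The constraint forces $t>0$. Write $p/t=r+d$, with $d\ge0$ and $d_0=0$. The constraint says that
$$r_n+d_n=M_\gamma^{\lambda_n}(r_n,r_n+c_n)\ge r_n+\lambda_nc_n$$
for some $\lambda_n\ge0$ with $\sum_{n\geq1}\lambda_n=1$. Thus $\sum_{n\ge1} d_n/c_n\ge1$.

The ratio $N(r+d)/N(r)$ is the power mean of order $\alpha$ of the numbers $1+d_n/r_n$, with probability weights $w_n=N(r)^{-\alpha}r_n^\alpha q_n^{1-\alpha}$. It is therefore at most the arithmetic mean $1+\sum\epsilon_nd_n$, where
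$$\epsilon_n=w_n/r_n\le2(q_n/r_n)^{1-\alpha}.$$
For $n\ge1$ we have $1-2\epsilon_n>1/c_n$, so $\sum(1-2\epsilon_n)d_n>1$. Consequently
$$N(p)\le N(r)\,\frac{1+\sum\epsilon_nd_n}{1+\sum d_n}<\frac{N(r)}2 .$$
So $\rho$ is finite and is not attained.

### 5.3. Failure when $Q$ is not purely atomic and $\gamma>\max(1,\alpha)$ or $\gamma<\min(1,\alpha)$

This is an oscillation argument of the kind familiar from the calculus of variations.

The derivative of $f\circ\varphi_\gamma^{-1}$ at $\varphi_\gamma(t)$ is $\psi(t)=t^{1-\gamma}\varphi_{\alpha-1}(t)$. In the first case, $\psi>0$ on $(1,\infty)$ and $\psi(\infty)=0$. In the second, $\psi<0$ on $(0,1)$ and $\psi(0+)=0$. Either way, $\psi'<0$ on some open interval $I\subset(0,\infty)$. Hence
$$f(M^\lambda_\gamma(s,t))>(1-\lambda)f(s)+\lambda f(t)\qquad(s\ne t\text{ in }I,\ 0<\lambda<1).\tag{5}$$

Fix $a<b$ in $I$, and a set $E$ of small positive measure on which $Q$ is nonatomic. For measurable $u:E\to[-1,1]$, put
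$$s_u=M_\gamma^{(1+u)/2}(a,b)\ \text{ on }E,\qquad s_u=1\ \text{ off }E.$$
Let $P_u$ be the normalization of $s_uQ$. By (3), the number $c_u$ minimizing $\int f(cs_u)\,dQ$ tends to $1$ as $Q(E)\to0$, uniformly in $u$. Choose $E$ so small that $c_ua,c_ub\in I$ for all $u$.

Let $\xi_1,\xi_2,\dots$ be independent fair signs under $Q(\cdot\,|E)$. Define
$$U=\Big\{\sum_n\lambda_n\big(1-\tfrac1n\big)\xi_n:\ \lambda_n\ge0,\ \sum_n\lambda_n\le1\Big\},\qquad\mathcal P=\{P_u:u\in U\}.$$
Since $U$ is convex, $\mathcal P$ is $\gamma$-convex by (2).

To see that $\mathcal P$ is closed, let $P_{u_k}\to P$. Pass to a subsequence along which the normalizing constants and each coefficient $\lambda_n$ converge. Then $u_k\to u$ in $L^1(Q|_E)$ for some $u$, and $P=P_u$. By orthogonality, $u_k$ also converges weakly in $L^2$ to the member of $U$ with the limiting coefficients. Hence $u\in U$.

Every $u\in U$ has mean zero and satisfies $|u|<1$ everywhere. Integrating (5) gives
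$$\int f(c_us_u)\,dQ>\int f(c_us_{\xi_1})\,dQ.$$
By (3), $R_\alpha(P_u\|Q)>R_\alpha(P_{\xi_1}\|Q)$. This lower bound is approached along $u=(1-1/n)\xi_n$, so the infimum is finite and not attained. ∎

## 6. Proof of Theorem 4

As in Hundal's example for convex sets in Hilbert space [13], the iterates will travel to infinity with almost no loss. Here all constraints are linear in $P^\alpha$. We build a sequence of *gates*. Each gate moves the ratio of two neighbouring masses to a prescribed value and then almost switches itself off.

### 6.1. Unnormalized projections

Put $\ell=\varphi_{1-\alpha}$. On a finite set, let $m$ be a positive vector. Let $\mathcal K$ be the cone of vectors $k\ge0$ satisfying given equations $\sum_xg(x)k(x)^\alpha=0$, and assume that $\mathcal K$ contains a positive vector. We minimize
$$\sum_xm(x)\,f\big(k(x)/m(x)\big)\quad\text{over }k\in\mathcal K.$$
In the variables $k(x)^\alpha$, this function is continuous and coercive. Its partial derivatives $(\ell(k(x))-\ell(m(x)))/\alpha$ are strictly increasing and tend to $-\infty$ at $0$. So there is a unique minimizer $m'$, it is positive, and $\ell(m')-\ell(m)$ is a linear combination of the vectors $g$. By (3), $\sum m'\le\sum m$.

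Each of our two families will split the alphabet into finite blocks of this kind. Blockwise minimization then takes a positive summable $m$ to a positive $m'$ of no larger mass. By (3), the normalization of $m'$ is the $D_\alpha$-projection of the normalization of $m$. We may therefore work with unnormalized iterates.

If a letter $x$ is given a *weight* $\omega_x$, call $t_x=m(x)/\omega_x$ its *level*. Since $\ell(\omega t)=\omega^{1-\alpha}\ell(t)+\ell(\omega)$, we obtain the following rule.

**Multiplier rule.** A constraint $\sum\sigma_xt_x^\alpha=0$ with multiplier $\theta$ adds $\theta\sigma_x\omega_x^{-\alpha}$ to $\ell(m(x))$. Equivalently, it adds $\theta\sigma_x/\omega_x$ to $\ell(t_x)$.

In particular, a block that only requires its levels to be equal replaces their $\ell$-values by the weighted average.

### 6.2. Construction

Number the integer pairs $(i,l)$ with $i\ge2$ and $i^4\le l\le i^6-i^4$ lexicographically by $j=1,2,\dots$. Then $j\sim i^7/7$. Call the $j$th pair a *gate of stage $i$*. Keep only the gates with $i\ge i_0$, where $i_0$ is large. Below, $K$ and all implied constants depend only on $\alpha$.

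The alphabet consists of the *main letters* $i\ge i_0$ and four private letters for each gate. For gate $j=(i,l)$, put
$$\omega=l/i^6,\quad\bar\omega=1-\omega,\quad G=2^{j^2},\quad h=G^{-4},\quad\eta=2^{-j},\quad\beta=2^{3j}h.$$
Note that $\omega,\bar\omega\ge i^{-2}$. The gate uses these weights and names for levels:

| letter | $i$ | $i+1$ | private | private | private | private |
|---|---|---|---|---|---|---|
| weight | $\bar\omega$ | $\omega$ | $\beta$ | $\beta$ | $G\beta$ | $h\beta$ |
| level | $u$ | $v$ | $a$ | $b$ | $c$ | $d$ |

In $\mathcal L_\nu$, the gate imposes
$$\begin{aligned}&a^\alpha-b^\alpha=\eta(u^\alpha-v^\alpha),\quad c^\alpha=d^\alpha&&\text{if }i\equiv\nu\pmod 2\quad\text{(active step)},\\ &a^\alpha=b^\alpha=d^\alpha&&\text{otherwise}\quad\text{(reset step)}.\end{aligned}$$
Stages of the same parity use disjoint letters, so all blocks are finite. Each block has a positive solution, obtained by taking the levels $b$ large.

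A member of $\mathcal L_0\cap\mathcal L_1$ has $u=v$ at every gate. Each stage uses several values of $\omega$, so such a member vanishes on all main letters. The intersection contains a finitely supported distribution: give equal levels to the private letters of one gate, and no mass to other letters. By Theorem 1, every positive $Q$ has a projection on the intersection.

Start with
$$m(i_0)=1,\qquad m(i+1)=i^{-2}\quad(i\ge i_0),\qquad a=b=d=1,\quad c=G.$$
The private letters of gate $j$ have total mass at most $4\cdot2^{3j-2j^2}$. The total mass is therefore at most $1+O(1/i_0)\le2$, initially and at all later times. Let $Q$ be the normalized initial vector. At all times, every gate satisfies
$$|u^\alpha-v^\alpha|\le(2i^2)^\alpha\le1/(2\eta).\tag{6}$$

### 6.3. Each gate switches itself off

Fix a gate, and define $\tau$ by $2\ell(\tau)=\ell(a)+\ell(b)$. By the multiplier rule:

- an active step preserves $\tau$ and averages $\ell(c),\ell(d)$ with weights $G,h$;
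- a reset step preserves $c$ and averages $\ell(\tau),\ell(d)$ with weights $2,h$.

An initial reset changes nothing. Each active–reset pair multiplies $\ell(c)-\ell(\tau)$ by
$$\zeta=\frac G{G+h}\cdot\frac2{2+h}\in[1-h,\ 1-h/3].$$
The quantity $2\ell(\tau)+h\ell(d)+G\ell(c)$ is conserved. Hence, after $k$ pairs,
$$\ell(\tau)=\pi\ell(1)+(1-\pi)\ell(G),\qquad\pi=\frac{2+h+G\zeta^k}{2+h+G}\in[\zeta^k,\ \zeta^k+3/G].$$
Compare this mean of order $1-\alpha$ with the means of orders $0$ and $-\alpha$. This gives
$$1\le\tau\le G^{kh},\qquad\tau^{1-2\alpha}\le\tau^{-\alpha}\le e^{-kh/3}+4/G.\tag{7}$$

Consider an active step $n$, so that $k=\lfloor(n-1)/2\rfloor$. Before the step, $a=b=\tau$. Let $\theta$ be the multiplier of $a^\alpha-b^\alpha-\eta u^\alpha+\eta v^\alpha=0$, and put $F=\eta\theta$. The gate adds $-F/\bar\omega$ to $\ell(u)$ and $F/\omega$ to $\ell(v)$.

After the step, $\ell(a)-\ell(b)=2\theta/\beta$. Cauchy's mean value theorem gives, for some $\xi$ between $a$ and $b$,
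$$F=w_j(n)\,(u^\alpha-v^\alpha),\qquad w_j(n)=\frac{2^jh}{2\alpha}\,\xi^{1-2\alpha},\tag{8}$$
where all levels are taken after the step. Since $\tau$ also lies between $a$ and $b$, (6) gives $\frac12\le(\xi/\tau)^\alpha\le\frac32$. Put $w_j(n)=0$ at reset steps. By (7),
$$w_j(n)\le K2^jh\,(e^{-nh/6}+G^{-1})\ \text{ for all }n,\qquad w_j(n)\ge\frac{2^jh}K\ \text{ for active }n\le\frac1{j^2h}.$$

Let $n_j=2^{4j^2+j}$. *Epoch $j$* consists of the steps $n_{j-1}<n\le n_j$, except that the first epoch begins at step $1$. Since $n_{j-1}h=2^{3-7j}$ and $n_jh=2^j$, we obtain
$$\sum_{n\in\text{epoch }j}w_j(n)\ge\frac{2^j}{Kj^2}\tag{9}$$
and, for $i_0$ large,
$$\sum_{\substack{n\le n_{\lfloor1.1j\rfloor}\\ n\notin\text{epoch }j}}w_j(n)\le K\Big(2^{-6j}+2^je^{-2^j/6}+2^{2.1j-0.16j^2}\Big)\le2^{-j}.\tag{10}$$

Call a gate's contribution *stray* if it is made outside that gate's own epoch. Only gates of stages $i-1$, $i$ and $i+1$ affect the letters $i$ and $i+1$. For each such gate $j$, the number $\lfloor1.1j\rfloor$ exceeds the last index of stage $i$, because $j\sim i^7/7$.

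By (6), (8) and (10), up to the end of the last epoch of stage $i$, the stray contributions to $\ell(m(i))$ and $\ell(m(i+1))$ have total absolute value at most
$$Ki^{4\alpha}\sum_{j\text{ in stages }i-1,\,i,\,i+1}2^{-j}\le\delta_i:=2^{-i}.\tag{11}$$
The same bound holds for their effect on $\ell(u)$ and $\ell(v)$ at any gate of stage $i$, since $\omega^{\alpha-1},\bar\omega^{\alpha-1}\le1$.

### 6.4. One epoch

Suppose gate $j$, of stage $i$, begins its epoch with levels $u_0,v_0\in[\frac12,2]$. Write $U=\ell(u)$ and $V=\ell(v)$.

At each step of the epoch, first add the contributions of the other gates, which are all stray. Call the result $\tilde U,\tilde V$. The values after the step are then
$$U=\tilde U-F/\bar\omega,\qquad V=\tilde V+F/\omega.$$
By (8), $F(U-V)\ge0$, and $F=0$ if $U=V$. So $U$ and $V$ lie between $\tilde U$ and $\tilde V$. By (11), throughout the epoch,
$$U\text{ and }V\text{ stay within }\delta_i\text{ of the interval between }\ell(u_0)\text{ and }\ell(v_0).\tag{12}$$
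In particular, $u$ and $v$ stay in $[\frac13,3]$, where $\ell$ and $t\mapsto t^\alpha$ are bi-Lipschitz. Thus (8) gives
$$|U-V|\le\frac{|\tilde U-\tilde V|}{1+w_j(n)/K}.$$
By (9) and (11), at the end of the epoch $|U-V|\le Kj^22^{-j}+\delta_i\le2\delta_i$. Moreover, gate $j$ itself never changes $\bar\omega U+\omega V$.

Let $S_j=m(i)+m(i+1)=\bar\omega u+\omega v$ at the end of the epoch. We conclude that at that time
$$u,v=S_j+O(\delta_i),\qquad\ell(S_j)=\bar\omega\,\ell(u_0)+\omega\,\ell(v_0)+O(\delta_i).\tag{13}$$

### 6.5. The mass escapes

The first gate starts with $u_0=1+O(i_0^{-2})$ and $v_0=1$, so its value of $S_j$ is $1+O(i_0^{-2})$. Suppose inductively that (13) holds for gate $j$, of stage $i$, and that $S_j\in[\frac34,\frac54]$.

*If the next gate is in the same stage*, each weight changes by a factor $1+O(i^{-4})$. The new starting levels are therefore $S_j+O(i^{-4})$, and their weighted average is exactly $S_j$. Taylor's formula in (13) gives
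$$S_{j+1}=S_j+O(i^{-8}).$$

*If the next gate begins stage $i+1$*, the old gate has $\omega=1-i^{-2}$ and the new one has $\omega=(i+1)^{-2}$. So the new gate has $u_0=S_j+O(i^{-2})$. Letter $i+2$ has so far received only stray contributions, so $v_0=1+O(\delta_{i+1})$. Then (13) gives
$$S_{j+1}=S_j+O(i^{-2}).$$

Stage $i$ has at most $i^6$ gates, so the total change in $S_j$ is $O(\sum_{i\ge i_0}i^{-2})=O(1/i_0)$. For large $i_0$ this closes the induction, and all starting levels are $1+O(1/i_0)$.

By (12), throughout the epochs of stage $i$ we have $m(i)+m(i+1)=1+O(1/i_0)$. The total mass is at most $1+O(1/i_0)$, so during those epochs
$$P_n(\{i,i+1\})\ge1-O(1/i_0).$$
The same bound holds for $n=0$ with $i=i_0$. Since $i\to\infty$ as $n\to\infty$, no subsequence of $(P_n)$ converges. Every member of $\mathcal L_0\cap\mathcal L_1$ vanishes on the main letters, so its distance from each $P_n$ is at least $2-O(1/i_0)$. Taking $i_0$ large proves Theorem 4. ∎
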